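\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
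\title{Finite Time Blow-up at Small Energy for the Two Dimensional Simplified Inertial Ericksen-Leslie System with Smooth Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the simplified inertial Ericksen-Leslie system in the plane, driven by a smooth and compactly supported force and torque. We construct classical solutions which start from equilibrium, keep arbitrarily small energy, and blow up in finite time. The director stays in a short arc of a great circle, and the energy does not concentrate. Thus the threshold theorem for wave maps has no analogue for this system once smooth forces are allowed.
\end{abstract}

\section{Introduction}
In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $v$, a pressure $p$ and a unit director $d$. This paper concerns the simplified system with inertia and external forces:
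\begin{equation}\label{EL}
\begin{cases}
\partial_t v+v\cdot\nabla v+\nabla p=\nu\Delta v-\nabla\cdot(\nabla d\otimes\nabla d)+f,\\
\sigma_0D_t^2d+\sigma_1D_td-\Delta d=(|\nabla d|^2-\sigma_0|D_td|^2)d+g\,\mathbf e_3\times d,\\
\nabla\cdot v=0,
\end{cases}
\end{equation}
on $\R^+\times\R^2$. Here $v\in\R^2$, $d\in\mathbb S^2$ and $D_t=\partial_t+v\cdot\nabla$. The constants $\nu$, $\sigma_0$, $\sigma_1$ measure viscosity, inertia and damping. The field $f$ is a body force, and $g$ is a torque about the fixed axis $\mathbf e_3$. If $f=g=0$, the energy
\[
\frac12\int_{\R^2}|v|^2+\sigma_0|D_td|^2+|\nabla d|^2
\]
is non-increasing. This energy is critical both for the two dimensional Navier-Stokes equations and for two dimensional wave maps. The basic question is whether it controls the regularity of the coupled system.

For the unforced non-inertial system ($\sigma_0=0<\sigma_1$) it does. Lin-Lin-Wang \cite{LLW} and Hong \cite{Ho} showed that a singularity requires a definite amount of energy to concentrate at a point. Lei-Li-Zhang \cite{LLZ} proved global regularity for directors confined to a smaller cap inside a hemisphere. Singularities caused by bubbling of harmonic maps were constructed by Lai-Lin-Wang-Wei-Zhou \cite{LLWWZ}.

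For $\sigma_0>0$, local well-posedness is due to Jiang-Luo \cite{JL}. Cai-Wang \cite{CW} obtained global solutions without damping in three dimensions, for data small in weighted Sobolev spaces of high order; see also \cite{HJLZ}. In two dimensions, for directors in $\mathbb S^1$, Huang-Jiang-Zhao \cite{HJZ} proved almost global existence and X.~Wang \cite{Wa} proved global existence, again for data small in strong norms. Singularities are known for Poiseuille flows of the full model. In one dimension they are cusps caused by unequal elastic constants \cite{CHL}, and in two dimensions they come from harmonic maps \cite{CHX,CHXZ}. Neither mechanism is available for \eqref{EL} at small energy. Cai and Wang suggested, in the third remark after their main theorem, that the two dimensional system might obey a threshold theorem like the one for wave maps.

We show that there is no such threshold when smooth forces are present.

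\begin{thm}\label{thm}
Let $\nu,\sigma_0>0$, $\sigma_1\ge0$, $1<s<\frac32$ and $\epsilon>0$. There exist $T_*\in(0,\infty)$, forces $f,g\in C_c^\infty((0,\infty)\times\R^2)$, and a smooth solution of \eqref{EL} on $[0,T_*)\times\R^2$ with
\[
d=(\cos\phi,\sin\phi,0).
\]
The functions $v,p,\phi$ are supported in a fixed ball and vanish for $t$ near $0$. They satisfy
\begin{equation}\label{small}
\sup_{0\le t<T_*}\Big(\|v(t)\|_{H^1\cap L^\infty}+\|\phi(t)\|_{H^s}+\|\partial_t\phi(t)\|_{H^{s-1}}\Big)\le\epsilon,
\end{equation}
and $(v,\phi,\partial_t\phi)(t)$ converges in these norms as $t\uparrow T_*$. Nevertheless,
\begin{equation}\label{blow}
\lim_{t\uparrow T_*}\|\nabla v(t)\|_{L^\infty}=\lim_{t\uparrow T_*}\|\nabla d(t)\|_{L^\infty}=\infty.
\end{equation}
If $\sigma_1=0$, then for any given $k$ one can also arrange that $\|(f,g)\|_{C^k}\le\epsilon$.
\end{thm}

\begin{remark}
The forces are smooth across $t=T_*$. With such forces the two dimensional Navier-Stokes equations are globally regular, and so is the equation for $\phi$ in a given smooth flow, which is linear. The singularity is therefore produced by the coupling. Since the energy density converges in $L^1$, no harmonic map bubbles off.
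\end{remark}
\begin{remark}
Solutions with $(v,d-\mathbf e_1,D_td)\in C_tH^5_x$ are unique, by the usual estimate for the difference in $L^2\times H^1\times L^2$. Hence the problem with these forces has no global solution in that class.
\end{remark}
\begin{remark}
The exponent $\frac32$ comes from scaling. Without the terms $\partial_tv+v\cdot\nabla v$ and $\sigma_1D_td$, the unforced system for $(v,\phi)$ is invariant under $v\mapsto v(\lambda\,\cdot)$, $\phi\mapsto\lambda^{-1/2}\phi(\lambda\,\cdot)$, where space and time are dilated equally. This scaling preserves the $\dot H^{3/2}$ norm of $\phi$, so the energy is supercritical for it.
\end{remark}
\begin{remark}
Both forces are used in the proof. We do not decide whether blow-up at small energy occurs when $f=g=0$, which is the case considered in \cite{CW}. The theorem does exclude any proof of small energy regularity which remains valid under smooth forcing.
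\end{remark}

The solution is a sum of layers of rapidly decreasing size. Each layer is created by a negligible force and then amplified by its predecessor. This strategy is due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}, and it was developed for forces smooth in space-time in \cite{ABC,AB}. As in \cite{ABC}, we smooth the solution between two steps, and we raise the number of controlled derivatives only when the frequency permits. For forced blow-up of the three dimensional Navier-Stokes equations, see \cite{OA}.

What is new here is the amplifier and the way it reproduces itself. A director wave which stays in a compressive flow gains frequency and energy exponentially. This is the blue shift at an acoustic white hole horizon, in the sense of Unruh's analogy \cite{Un}. Since the wave has unit speed, the compression must travel with it. We produce such a flow from two thin pulses which cross at a very small angle. A thin pulse acts on the fluid like a line under tension. The normal part of its stress is absorbed by the pressure, a cancellation also exploited in \cite{Wa}, and the tangential velocity is a Hilbert transform of the tension. Interference modulates the tension near the crossing point and creates a strain there. The crossing point moves slightly faster than the waves. Hence each part of a pulse feels this strain only briefly, and the pulses can be constructed perturbatively. Behind the crossing point there is a ray on which the induced flow makes up exactly for the excess speed. This ray feels the strain for a long time, and the next pair of pulses is placed on it.

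Two difficulties have to be overcome. First, the strain widens the next pulses, and this must be compensated by a focusing effect of exactly the right strength. We achieve this by adjusting the pulse profile with four functions of time. Second, the long range part of the flow shifts each pulse by many wavelengths. This effect is not small, but it is triangular, because a shift does not change the tension.

For comparison, we recall what is known about wave maps from $\R^{1+2}$ to $\mathbb S^2$. Tao \cite{Tao} proved global regularity at small energy. Sterbenz-Tataru \cite{ST} proved it for all energies below that of the first nontrivial harmonic map. Blow-up above that energy was shown by Krieger-Schlag-Tataru \cite{KST} and Rodnianski-Sterbenz \cite{RS}.

Section 2 states the inductive step, derives Theorem \ref{thm} from it, and introduces coordinates and function classes. In Section 3 we compute the velocity generated by a pair of pulses. The pulses are constructed in Section 4, and the inductive step is completed in Section 5.

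\section{Preliminaries}
\subsection{Reduction to planar directors}
We write $(x,z)$ for points of $\R^2$ and $v=(v^1,v^2)$. Let $d=(\cos\phi,\sin\phi,0)$. Measure time, length, $v$ and $\phi$ in units of $\nu\sigma_0$, $\nu\sqrt{\sigma_0}$, $1/\sqrt{\sigma_0}$ and $\nu$. After $p,f,g$ are multiplied by constants, \eqref{EL} becomes $\cN(\cU)=(f,g)$, $\nabla\cdot v=0$, where $\cU=(v,p,\phi)$, $\sigma=\nu\sigma_1$, and
\[
\cN(\cU)=\Big(D_tv+\nabla p-\Delta v+\nabla\cdot(\nabla\phi\otimes\nabla\phi),\ \ D_t^2\phi+\sigma D_t\phi-\Delta\phi\Big).
\]
We put the singular time at $t=0$ and work on $(-\infty,0]\times\R^2$. All $C^j$ norms are space-time norms, and $\|\cU\|_{\cX}$ denotes the supremum over $t\le0$ of the sum in \eqref{small}. The numbers $\sigma$ and $s$ are fixed. So is a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\subsection{Ansatz for the induction}
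Given $v$ and a function $Z(t)$, set $\Gamma(t)=(0,Z(t))$ and $S(t)=\partial_xv^1(t,\Gamma(t))$. Define four functions of time by
\begin{equation}\label{defect}
\cD[v,Z]=(\cD_0,\dots,\cD_3)=\Big(v^1,\ v^2-Z'+1,\ \partial_xv^2,\ \partial_x^2v^2-\tfrac32S'-\tfrac94S^2\Big)\Big|_{\Gamma}.
\end{equation}
When the first three vanish, $\Gamma$ is a ray of the wave operator, and the frequency grows along it at rate $S$. The last one fixes the strength of the focusing.

\begin{defn}
A \emph{stage of level} $\mu$ consists of a smooth triple $\cU=(v,p,\phi)$ with $\nabla\cdot v=0$, a compact interval $I$ ending at $0$, and a smooth function $Z$ on $I$, with the following properties.
\begin{itemize}
\item[(A1)] $\cU$ is supported in $\{|(t,x,z)|\le4\mu\}$, $|I|\le\mu$, and
\[
\|(v,\phi)\|_{C^j}+\|Z\|_{C^j(I)}\le c_j\mu^{j+1}\quad\text{for all }j\ge0.
\]
\item[(A2)] On $I$ we have $\cD[v,Z]=0$ and $\sigma<S\le\mu^{1/4}$. Moreover $\int_IS\rmd t\ge(\log\mu)^3$.
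\item[(A3)] $\phi=0$ in the tube $\cT=\{t\in I,\ |(x,z)-\Gamma(t)|\le1/\mu\}$.
\end{itemize}
\end{defn}
Here $(c_j)$ is a fixed sequence. We verify (A1) twice, just below and in Section 5.2. The lower bounds on $c_j$ needed there depend only on $\chi$ and on fixed mollifiers.

\begin{prop}\label{step}
For each integer $M\ge1$ there is $\mu_0(M)$ with the following property. Given a stage $(\cU,I,Z)$ of level $\mu\ge\mu_0(M)$, there is a stage $(\cU_+,I_+,Z_+)$ of level $\mu_+=\exp(\mu^{1/7})$, with $I_+=[-\mu^{-1/2},0]$ and $\cT_+\subset\cT$, such that:
\begin{itemize}
\item[(i)] $\cU_+=\cU+\cU^a+\cU^b$, where $\cU^a$ is supported in $\cT$ and $\|\cU^b\|_{C^{M}}\le1/\mu$. The support of $\cU_+$ is within distance $2/\mu$ of that of $\cU$.
\item[(ii)] $\|\cN(\cU_+)-\cN(\cU)\|_{C^M}+\|\cU_+-\cU\|_{\cX}\le1/\mu$.
\item[(iii)] For each $t\in I_+$, each of $|\nabla v_+(t)|$ and $|\nabla\phi_+(t)|$ exceeds $\mu/2$ at some point outside $\cT_+$.
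\end{itemize}
\end{prop}

This proposition is proved in the rest of the paper. We first show that it gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $S_0\in(\sigma,\sigma+1]$ and $\rho_0\in(0,1]$. Take $Z(t)=t$, $I=[-\mu_1,0]$ and $p=\phi=0$. Consider the divergence free field
\[
\big(S_0x,\ -S_0(z-t)+\tfrac98S_0^2x^2\big)
\]
and its stream function which vanishes on $\Gamma$. Multiply the stream function by $\chi(|(x,z-t)|/\rho_0)$, and for $t\le-\mu_1$ also by $\chi(t+\mu_1)$. This defines $v$. For large $\mu_1$ we obtain a stage $\cU_1$ of level $\mu_1$.

Uniformly in $\mu_1$ we have $\|\cU_1\|_{\cX}\le C\rho_0$. If $\sigma=0$, we also have $\|\cN(\cU_1)\|_{C^k}\le C(k,\rho_0)S_0$. We choose first $\rho_0$ small, then $S_0-\sigma$ small, and then $\mu_1$ large.

We may assume $k\ge1$, $\mu_1\ge\mu_0(k)$, and that $\mu_{n+1}=\exp(\mu_n^{1/7})$ satisfies $\mu_{n+1}\ge2\mu_n$. Let $M_n$ be the largest $M\in[k,k+n]$ with $\mu_0(M)\le\mu_n$. Then $M_n\to\infty$. Apply Proposition \ref{step} with $M=M_n$ to pass from $\cU_n$ to $\cU_{n+1}$.

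The intervals $I_n$ shrink to $\{0\}$. By (i), $\cU_n$ therefore converges in $C^\infty_{\rm loc}(\{t<0\})$ to a triple $\cU$ with bounded support, and the convergence holds in $\cX$ by (ii). This gives \eqref{small} and the convergence at the final time. Also by (ii), $\cN(\cU_n)$ converges in every $C^j((-\infty,0]\times\R^2)$, and the limit equals $\cN(\cU)$ for $t<0$. We extend the limit to $t>0$ by Seeley's linear extension operator \cite{Se}, which is bounded on every $C^j$, and cut it off in time. This defines $(f,g)$, and they are small in $C^k$ if $\sigma=0$.

Finally, outside $\cT_{n+1}$ we have $\|\cU-\cU_{n+1}\|_{C^1}\le1$. By (iii), both $\|\nabla v(t)\|_{L^\infty}$ and $\|\nabla\phi(t)\|_{L^\infty}$ are at least $\mu_n/2-1$ for all negative $t\in I_{n+1}$. This proves \eqref{blow}. A translation in time finishes the proof.
\end{proof}

\subsection{Coordinates and vector fields}
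From now on we fix $M$ and a stage of large level $\mu$, and we denote its velocity by $B$. Set
\[
N=e^{(\log\mu)^2},\qquad a=50(M+6),\qquad \ell_*=N^{-a},\qquad \ell(t)=\ell_*\exp\int_t^0S .
\]
The new pulses will have thickness $\ell(t)$. By (A2), $\ell\ge1$ at the left end of $I$, and
\[
I_1:=[-2\mu^{-1/2},0]\ \subset\ I_0:=\{t\in I:\ \ell(t)\le N^{-21}\}.
\]
Until Section 5 we work on $I_0$. Put
\[
r=(\ell/N)^{1/2},\qquad \beta=Nr=\ell/r=(N\ell)^{1/2}\le N^{-10},\qquad c=\tfrac32S .
\]
Define the coupling strength $\delta$ and the amplitude $\alpha$ by
\[
\delta'=(2S-\sigma)\delta,\qquad \delta(0)=\mu/N,\qquad \alpha=(4\ell\beta\delta)^{1/2}.
\]
Since $\sigma<S\le\mu^{1/4}$, we have
\begin{equation}\label{delta}
N\delta\le\mu\ell_*/\ell\ \text{ on }I_0,\qquad N\delta=(1+o(1))\mu\ \text{ on }I_1,\qquad \frac{\alpha'}\alpha=\frac S4-\frac\sigma2 .
\end{equation}
Here and below $o(1)$ refers to $\mu\to\infty$, uniformly over all stages.

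Write $\bar z=z-Z(t)$ and $X=(x,\bar z)$. We use a version of the lens transform (compare \cite{Ni}):
\[
y=\frac xr,\qquad \zeta=\frac{\bar z-cx^2/2}{\ell}-\frac{Nt}2 .
\]
Equivalently,
\begin{equation}\label{box}
x=\beta\,\frac yN,\qquad \bar z=\beta^2\Big(\frac\zeta N+\frac t2+\frac{cy^2}{2N^2}\Big).
\end{equation}
Let $\partial_\tau$ be the time derivative at fixed $(y,\zeta)$, and let $Y=y\partial_y+\zeta\partial_\zeta$. Then
\begin{equation}\label{fields}
\begin{aligned}
&\partial_\zeta=\ell\partial_z,\qquad \partial_y=r(\partial_x+cx\partial_z),\qquad
Y=x\partial_x+\big(\bar z+\tfrac12cx^2-\tfrac12\beta^2t\big)\partial_z,\\
&\partial_\tau=\partial_t+Z'\partial_z+Q\cdot\nabla,\qquad
Q=\big(-\tfrac12Sx,\ -S\bar z+\tfrac12\beta^2+\tfrac12c'x^2\big).
\end{aligned}
\end{equation}
We write $\cZ^j$ for any product of $j$ of the fields $\partial_\tau,\partial_y,\partial_\zeta,Y$. By (A2), the principal part of $B$ near $\Gamma$ is
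\[
B_0=\big(Sx,\ Z'-1-S\bar z+\tfrac12(c'+c^2)x^2\big).
\]

\begin{lem}\label{wave}
Let $v=B_0+\tilde v$, and set
\begin{equation}\label{UW}
U=\beta^{-1}\tilde v^1,\qquad W=\beta^{-2}(\tilde v^2-cx\tilde v^1).
\end{equation}
Then $(D_t^2+\sigma D_t-\Delta)(\alpha\psi)=-(N\alpha/\ell)R$, where
\begin{equation}\label{R}
R=\cL\psi+2U\psi_{y\zeta}+2W\psi_{\zeta\zeta}+U_\zeta\psi_y+W_\zeta\psi_\zeta-\frac\ell N(E^2+\sigma E)\psi,
\end{equation}
with $\cL=2N^{-1}\partial_\tau\partial_\zeta+\partial_y^2-\partial_\zeta^2$ and
\[
E=\partial_\tau+\frac{\alpha'}\alpha+(cy+NU)\partial_y+\Big(NW-\frac N2-\frac{c^2y^2}{2N}\Big)\partial_\zeta .
\]
\end{lem}
\begin{proof}
We compute $D_ty$ and $D_t\zeta$ from $\ell'=-S\ell$, $r'=-Sr/2$ and $3Sc=2c^2$. This gives $\alpha^{-1}D_t\,\alpha=-\ell^{-1}\partial_\zeta+E$ as operators. Hence
\begin{align*}
\ell\alpha^{-1}(D_t^2+\sigma D_t-\partial_z^2)\,\alpha
&=-2E\partial_\zeta-(S+\sigma)\partial_\zeta-N(U_\zeta\partial_y+W_\zeta\partial_\zeta)+\ell(E^2+\sigma E),\\
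\ell\partial_x^2&=N\partial_y^2-2cy\partial_y\partial_\zeta-c\partial_\zeta+N^{-1}c^2y^2\partial_\zeta^2 .
\end{align*}
Subtract the second line from the first. The terms $cy\partial_y\partial_\zeta$ and $c^2y^2\partial_\zeta^2$ cancel. So do the remaining multiples of $\partial_\zeta$, because $c-S-\sigma-2\alpha'/\alpha=0$.
\end{proof}

\subsection{Some notations}
We write $A\lesssim A'$ if, for every $\iota>0$, one has $A\le CN^{\iota}A'$. The constant may depend on $\iota$, $M$, $\sigma$, $s$ and on the orders of derivatives and weights in the estimate. It does not depend on $\mu$ or on the stage. Thus every fixed power of $\mu$ or of $\log(1/\ell)$ is $\lesssim1$, and so is every derivative of $B$, $Z$ and $S$. By \eqref{fields}, each of $\partial_t,\partial_x,\partial_z$ is $\ell^{-1}$ times a combination of the fields $\cZ$, with coefficients which are polynomials in $X$ of size $\lesssim1$.

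Let $\rho=1+(|y|+|\zeta|)/N$ and $\theta_\pm=\zeta\pm y$. The two pulses will be located near the lines $\theta_\pm=0$. We use the following classes of real functions, which are quantitative versions of the conormal spaces of \cite{MR}.
\begin{itemize}
\item $U\in\cC$ if for each $j$ one has $|\cZ^jU|\lesssim\rho^k$ for some $k$.
\item $q(t,y)\in\Sigma^m$ if for each $i,j$ one has $|\partial_\tau^i\partial_y^jq|\lesssim\jb y^{m-j}\jb{y/N}^k$ for some $k$. If this holds for every negative $k$, we write $q\in\Sigma_0^m$.
\item $A(t,y,\theta_\pm)\in\cW_\pm^m$ if $|\partial_\tau^i\partial_y^j\partial_\theta^lA|\lesssim\jb y^{m-j}\jb{y/N}^{-k}\jb\theta^{-k}$ for all $i,j,l,k$. Here the derivatives are taken in the variables $(t,y,\theta)$.
\item $\cW^m$ consists of sums $\psi=\psi_++\psi_-$ with given $\psi_\pm\in\cW_\pm^m$.
\item $\cS$ consists of functions of $(t,y,\zeta)$ all of whose $\partial_\tau$ derivatives have Schwartz seminorms $\lesssim1$. We use the same letter for the analogous class of functions of $(t,y)$.
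\end{itemize}
In the first two items, $k$ may depend on whatever the constants depend on. We write $A\in h\cW^m$ for $h^{-1}A\in\cW^m$, and similarly for the other classes. Since $Y=y\partial_y+\theta\partial_\theta$ in the variables $(y,\theta_\pm)$, we have
\begin{equation}\label{rules}
\begin{gathered}
N^{-1}\Sigma^{m+1}\subset\Sigma^m,\qquad N^{-1}\cW_\pm^{m+1}\subset\cW_\pm^m,\qquad \Sigma^m\cdot\cW_\pm^{m'}\subset\cW_\pm^{m+m'},\\
\cC\cdot\cW_\pm^m\subset\cW_\pm^m,\qquad \cW_+^0\cdot\cW_-^0\subset\cS\subset\cW_\pm^m .
\end{gathered}
\end{equation}
Seeley's operator and a cutoff extend functions from $I_0$ or $I_1$ to all times, with support in $|t|\le2\mu$. This costs only powers of $\mu$, so it preserves the classes.

We also keep track of frequencies in $\zeta$. Let $\lambda>0$ be small. A function has \emph{odd spectrum of rank $n$} if, for each $(t,y)$, its Fourier transform in $\zeta$ is supported within distance $n\lambda$ of the odd integers in $[-n,n]$. Even spectrum is defined in the same way. For elements of $\cW^m$ the condition is imposed on both summands. Products add parities and ranks. Both are preserved by differentiation, by Fourier multipliers in $X$, by multiplication with polynomials in $\zeta$ whose coefficients depend on $(t,y)$, by translations in $\zeta$ depending on $(t,y)$, and by linear operations acting only on $(t,y)$.

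The number of operations below depends only on $M$, and not on $\lambda$. We may therefore fix $\lambda=\lambda(M)$ so small that $n\lambda\le\frac12$ for every rank which occurs. Then \emph{all functions with odd spectrum have their frequencies in a fixed compact subset of $\{|\xi|\ge\frac12\}$}.

\subsection{Preliminary weighted estimates}
Let $H$ be the Hilbert transform in $y$, with symbol $-i\operatorname{sgn}\xi$. Put $\Lambda=H\partial_y$ and $L_\pm=N^{-1}\partial_\tau\pm\partial_y$. In the variables $(t,y,\theta_\pm)$,
\begin{equation}\label{factor}
\cL=2\partial_\theta L_\pm+\partial_y^2=(2\partial_\theta\pm\partial_y)L_\pm\mp N^{-1}\partial_y\partial_\tau .
\end{equation}

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] $H$ maps $\Sigma_0^m$ to $\Sigma^m$ for $m=0,-1$.
\item[(ii)] If $q\in N^{-1}\Sigma^0$, there is $\gamma\in\Sigma^0$ with $L_\pm\gamma=q$, $\gamma(t,0)=0$ and $\gamma_y\in N^{-1}\Sigma^0$.
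\item[(iii)] If $A\in\cW_\pm^{-1}$, there is $b\in\cW_\pm^0$ with $L_\pm b=A$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Since $H$ commutes with $\partial_\tau$, $\partial_y$ and $y\partial_y$, it suffices to show $|Hq|\lesssim\jb y^m$. The region $|y'-y|\le\jb y/2$ is controlled by the bound on $q_y$. The rest contributes
\[
\lesssim\int\frac{\jb{y'}^m\jb{y'/N}^{-1}}{\jb y+\jb{y'}}\rmd y'\lesssim\jb y^m .
\]

(ii), (iii) Extend $q$ and $A$ in time, and set
\[
\gamma=\pm\int_0^yq\Big(t\mp\frac{y-y'}N,y'\Big)\rmd y',\qquad
b=\pm\int_{-\infty}^yA\Big(t\mp\frac{y-y'}N,y',\theta\Big)\rmd y'.
\]
The integrands vanish unless $|y-y'|\le4\mu N$. This gives all the bounds without $y$ derivatives. The others follow by induction from the equations.
\end{proof}

The next lemma inverts $\cL$ up to a smaller error. The term $R_0$ in it represents reflection from one pulse into the other.

\begin{lem}\label{inverse}
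Let $R_\pm\in\cW_\pm^{-1}$ have odd spectrum. There are $b_\pm\in\cW_\pm^0$ and $R_0\in\cS$, with odd spectrum of the same rank, such that
\[
\cL b_\pm-R_\pm\mp R_0\in N^{-1}\cW_\pm^{-1}.
\]
\end{lem}
\begin{proof}
Let $\hat R_\pm(t,y,\xi)$ be the Fourier transform in $\theta_\pm$, and define $m_\pm(t,\theta)$ by
\[
\hat m_\pm(t,\xi)=\int e^{\pm2i\xi y}\hat R_\pm(t,y,\xi)\rmd y .
\]
Since $|\xi|\ge\frac12$, integration by parts in $y$ shows that all derivatives of $\hat m_\pm$ are $\lesssim1$. Fix a real Schwartz function $\varpi$ with integral $1$ and Fourier support in $(-1,1)$. Set
\[
R_0=\varpi(y)\big(m_-(t,\theta_+)-m_+(t,\theta_-)\big)\in\cS,\qquad R^*_\pm=R_\pm\pm R_0 .
\]
We have $\theta_\mp=\theta_\pm\mp2y$, and $\int e^{\pm2i\xi y}\varpi\rmd y=0$ for $|\xi|\ge\frac12$. It follows that $\int e^{\pm2i\xi y}\hat R^*_\pm\rmd y=0$. Hence the equation $(2\partial_\theta\pm\partial_y)A_\pm=R_\pm^*$ has the solution
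\[
\hat A_\pm=\pm\int_{-\infty}^0e^{\pm2i\xi y'}\hat R_\pm^*(t,y+y',\xi)\rmd y'
=\mp\int_0^\infty e^{\pm2i\xi y'}\hat R_\pm^*(t,y+y',\xi)\rmd y' .
\]
Use the first formula for $y\le0$ and the second for $y\ge0$, and integrate by parts repeatedly in $y'$. This gives $A_\pm\in\cW_\pm^{-1}$. Now solve $L_\pm b_\pm=A_\pm$ by Lemma \ref{basic}(iii) and apply \eqref{factor}.
\end{proof}

\section{Estimates for the velocity}
In this section $\psi\in\cW^0$ has odd spectrum. We construct the velocity generated by the stress $\Theta=\nabla(\alpha\psi)\otimes\nabla(\alpha\psi)$. We have $\alpha^2/\ell^2=4N\delta/\beta$ and $\ell\partial_x=\beta(\partial_y-N^{-1}cy\partial_\zeta)$. Together with \eqref{box}, this gives for all $j,k$
\begin{equation}\label{stress}
|\cZ^j\Theta_{22}|+\beta^{-1}|\cZ^j\Theta_{12}|+\beta^{-2}|\cZ^j\Theta_{11}|
\lesssim\frac{N\delta}\beta\,\jb{x/\beta}^{-k}\jb{\bar z/\beta^2}^{-k}.
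\end{equation}
Recall that $N\delta\lesssim1$.

\subsection{Construction of the velocity}
Let $\kappa=N^2$ and $\Pi=1-\chi(|\nabla|/\kappa)$. Frequencies below $\kappa$ will be left in the force. For $i=1,2$, an \emph{operator of order $-i$} is a Fourier multiplier whose symbol is a fixed smooth homogeneous function of degree $-i$, times a fixed smooth function of $|\xi|/\kappa$ which is $0$ near the origin and $1$ near infinity. By dyadic decomposition, its kernel $K$ satisfies
\[
|X|^j|\nabla^jK(X)|\le C_{j,k}\,k_i(X)\jb{\kappa X}^{-k},\qquad
k_1=\frac1{|X|},\quad k_2=\log\Big(2+\frac1{\kappa|X|}\Big).
\]

\begin{lem}\label{kernel}
Let $K$ be such a kernel. If $|\cZ^jA|\lesssim A_*(t,X)\jb{\kappa X}^{-k}$ for all $j,k$, then for all $j,k$
\[
|\cZ^j(K*A)(t,X)|\lesssim\int k_i(X-X')\jb{\kappa(X-X')}^{-k}A_*(t,X')\jb{\kappa X'}^{-k}\rmd X' .
\]
\end{lem}
\begin{proof}
In the coordinates $(t,X)$ each field in \eqref{fields} is $\varepsilon\partial_t+Q_*\cdot\nabla$, where $\varepsilon\in\{0,1\}$ and $Q_*$ is a polynomial whose coefficients and their derivatives are $\lesssim1$. Consider a kernel $\tilde K(t,X',X'')$, with $X''=X-X'$. Its commutator with the field has the kernel
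\[
\Big(\varepsilon\partial_t+Q_*(X')\cdot\nabla_{X'}+\big(Q_*(X'+X'')-Q_*(X')\big)\cdot\nabla_{X''}+\nabla\cdot Q_*(X')\Big)\tilde K .
\]
The coefficient of $\nabla_{X''}$ vanishes at $X''=0$. Starting from $K(X'')$, we therefore obtain only sums of terms $(X'')^{\otimes j}\nabla^jK(X'')$ multiplied by polynomials. The weights absorb the polynomials.
\end{proof}

Let $\tilde B$ be the Taylor polynomial of $B(t,\cdot)$ at $\Gamma(t)$, of a degree $D=D(M)\ge2$ to be chosen in Section 5. It is divergence free. Put $b_2=\tilde B-\tilde B|_\Gamma$ and $b_1=b_2-Q$. Since $\nabla\cdot Q=-c$, every divergence free $V$ satisfies
\[
\partial_tV+\tilde B\cdot\nabla V+V\cdot\nabla\tilde B+V\cdot\nabla V=-\partial_zV+\cA(V),
\]
where, with the divergence acting on the second factor,
\[
\cA(V)=(\partial_\tau-c)V+\nabla\cdot(V\otimes b_1+b_2\otimes V+V\otimes V).
\]
Let $\mathbb P$ be the Leray projector and $\mathbb G=(-\Delta)^{-1}\mathbb P\Pi$. We define
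\[
V[\psi]=V_0+V_1+V_2,\qquad V_0=-\mathbb G\nabla\cdot\Theta,\qquad V_1=\mathbb G\partial_zV_0,
\]
where $V_2$ is the $n$-th iterate, starting from $0$, of the map
\begin{equation}\label{iter}
V_2\longmapsto\mathbb G\partial_z(V_1+V_2)-\mathbb G\cA(V_0+V_1+V_2).
\end{equation}
The field $V=V[\psi]$ is divergence free and has even spectrum. Set
\[
\cF=\nabla\cdot\Theta-\partial_zV+\cA(V),\qquad P=-\Delta^{-1}\Pi\nabla\cdot\cF,\qquad \Psi=\Delta^{-1}\nabla^\perp\cdot V,
\]
so that $V=\nabla^\perp\Psi$.

\begin{lem}\label{velocity}
For all $j,k$ we have $|\cZ^jV_2|\lesssim N^{-2}\beta^2$ and
\begin{equation}\label{Vbound}
\beta^{-1}|\cZ^jV|+\ell^2|\cZ^j(P,\Psi)|\lesssim N\delta\,\jb{\kappa X}^{-k}.
\end{equation}
If $n=n(M)$ is large, then
\begin{equation}\label{Vres}
\sup_{t\in I_0}\|\nabla V(t)\|_{L^2}+\|\cF-\Delta V+\nabla P\|_{C^M(I_0\times\R^2)}\lesssim N^{-1}.
\end{equation}
\end{lem}
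\begin{proof}
Let $\cV$ be the class of functions with $|\cZ^jA|\lesssim N\delta\jb{\kappa X}^{-k}$ for all $j,k$. By Lemma \ref{kernel}, an operator of order $-i$ maps $\cV$ to $\kappa^{-i}\cV$. The fields $V_0$ and $V_1$ are obtained from $\Theta$ by operators of order $-1$ and $-2$. So Lemma \ref{kernel} and \eqref{stress} give
\[
|\cZ^jV_0|\lesssim N\delta\,\frac{\beta^2}{\beta+|X|}\jb{\kappa X}^{-k},\qquad V_1\in\beta^2\cV .
\]
The polynomials $\cZ^jb_1$ and $\cZ^jb_2$ are bounded by $\beta+|X|$ times a power of $\jb X$. Hence $V_0\otimes b_1$ and $b_2\otimes V_0$ lie in $\beta^2\cV$. Lemma \ref{kernel} also gives
\[
\mathbb G(\partial_\tau-c)V_0\in\kappa^{-1}\beta^2\cV,\qquad \mathbb G\nabla\cdot(V_0\otimes V_0)\in\beta^3\cV .
\]
Every other term of \eqref{iter} contains $V_1$ or $V_2$ and gains a factor $\kappa^{-1}$. Thus all iterates lie in $\kappa^{-1}\beta^2\cV$, and successive differences gain $\kappa^{-1}$ at each step. This proves the bounds on $V_2$ and $V$, and shows that
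\[
V=-\mathbb G\cF+V_e,\qquad V_e\in\kappa^{-n}\cV .
\]
The functions $P$ and $\Psi$ are operators of order $-1$ applied to $\cF\in\ell^{-2}\cV$ and to $V$. This gives \eqref{Vbound}.

By construction,
\[
\cF-\Delta V+\nabla P=(1-\Pi)\cF-\Delta V_e .
\]
The last term is $\lesssim\ell_*^{-M-2}\kappa^{-n}$ in $C^M$, which is $\lesssim N^{-1}$ for large $n$. Write $\cF=\cF_0+\nabla\cdot\cF_1$, with $\cF_0=(\partial_\tau-c)V$ and $\cF_1$ the sum of $\Theta$ and the other tensors above. By the preceding bounds and \eqref{delta},
\[
\int\jb{\kappa X}^k|\cZ^j\cF_i|\rmd X\lesssim N\delta\beta^2\lesssim N\ell_*,\qquad \|\cF_i(t)\|_{L^2}\lesssim\beta^{1/2}.
\]
We express $\partial_t$ through $\partial_\tau$ by \eqref{fields} and put all spatial derivatives on the kernel of $1-\Pi$. This yields
\[
\|(1-\Pi)\cF\|_{C^M}\lesssim\kappa^{M+3}N\ell_*\le N^{-1}.
\]
Finally, $\|\nabla\mathbb G\cF\|_{L^2}\lesssim\beta^{1/2}$ by Plancherel's theorem.
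\end{proof}

\subsection{The velocity near the pulses}
For $\psi,\tilde\psi\in\cW^0$ define the tension and its first moment by
\[
T_i[\psi,\tilde\psi]=\int\zeta^i\psi_\zeta\tilde\psi_\zeta\rmd\zeta\ \in\Sigma_0^i,\qquad i=0,1 .
\]

\begin{lem}\label{thin}
There is a linear operator $\cK$, mapping $\Sigma_0^m$ to $\Sigma^m$ for $m=0,-1$, with the following property. Define the symmetric bilinear expressions
\begin{equation}\label{uw}
u=-HT_0,\qquad w=-\zeta u_y-\Lambda T_1+\cK T_0 .
\end{equation}
Let $U,W$ be given by \eqref{UW} for $v=\tilde B+V[\psi]$. Then
\begin{equation}\label{expand}
U-\delta u[\psi,\psi]\in N^{-2}\cC,\qquad W-\delta w[\psi,\psi]\in N^{-2}\cC .
\end{equation}
If $\psi$ changes by an element of $h\cW^0$, $h\le1$, these remainders change by elements of $hN^{-2}\cC$.
\end{lem}
\begin{proof}
The remainders are polynomials in $\psi$, and all our estimates apply equally to the associated multilinear maps. So the last assertion follows with the first.

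By (A2) and $\nabla\cdot B=0$, the first component of $\tilde B-B_0$ contains neither of the monomials $1,x$. The second contains none of $1,x,\bar z,x^2$. By \eqref{box}, $x\in\beta\cC$ and $\bar z\in\beta^2\cC$. Thus $\tilde B-B_0$ contributes $\beta\cC$ to $U$ and $W$. By Lemma \ref{velocity}, $V_2$ contributes $N^{-2}\cC$.

For $V_0+V_1$ it suffices to prove the pointwise bound $N^{-2}\rho^4$ for the remainders. Indeed, by \eqref{Vbound}, Lemma \ref{basic}(i) and the mapping property of $\cK$, they lie in $N^a\cC$. On an interval of length $1/\mu$ one has, for every $l$,
\[
\|A'\|_\infty\le C_l\|A\|_\infty^{1-1/l}\big(\|A^{(l)}\|_\infty+\mu^l\|A\|_\infty\big)^{1/l}.
\]
We apply this along integral curves of the fields $\cZ$, on which $\rho$ changes by a bounded factor. Since $l$ is arbitrary, the pointwise bound passes successively to all derivatives.

\textbf{Estimate of $V_0$.} Let $V_{\rm s}=-(-\Delta)^{-1}\mathbb P\nabla\cdot\Theta$. Its symbol is odd of degree $-1$. Hence the kernel of $V_{\rm s}-V_0$ vanishes at the origin and is bounded by $C\kappa^2|X|$. By \eqref{stress},
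\[
|V_{\rm s}-V_0|\lesssim\kappa^2\beta^3\rho^2 .
\]
Put $e=\Theta_{22}-\Theta_{11}$ and $m=\Theta_{12}$. The full Fourier transform of $V_{\rm s}$ is
\[
\frac{i(\xi_2,-\xi_1)}{(\xi_1^2+\xi_2^2)^2}\big(\xi_1\xi_2\,\hat e-(\xi_2^2-\xi_1^2)\,\hat m\big).
\]
We invert it in $\xi_2$. Letting hats now denote the transform in $x$ only, with dual variable $\xi$, and writing $\eta=\bar z-\bar z'$, we find
\begin{align*}
\hat V_{\rm s}^1&=\frac14\int\Big(i\operatorname{sgn}\xi\,(1-|\xi\eta|)\,\hat e(\xi,\bar z')+2(\operatorname{sgn}\eta-|\xi|\eta)\,\hat m(\xi,\bar z')\Big)\exp(-|\xi\eta|)\rmd\bar z',\\
\hat V_{\rm s}^2&=\frac14\int\Big(|\xi|\eta\,\hat e(\xi,\bar z')-2i\xi|\eta|\,\hat m(\xi,\bar z')\Big)\exp(-|\xi\eta|)\rmd\bar z'.
\end{align*}
Since $r\partial_x=\partial_y-N^{-1}cy\partial_\zeta$, \eqref{stress} gives $|\hat\Theta_{22}|\lesssim\jb{r\xi}^{-k}\jb{\bar z'/\beta^2}^{-k}$. Therefore
\[
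\iint|\xi\eta|^j|\hat\Theta_{22}|\rmd\xi\rmd\bar z'\lesssim(N\beta)^{j+1}\rho^{2j}.
\]
The same holds for $\Theta_{12}$ and $\Theta_{11}$ with additional factors $\beta$ and $\beta^2$. Expanding in $\xi\eta$, we obtain
\begin{align*}
V_{\rm s}^1&=-\frac14H\int\Theta_{22}\rmd\bar z'+O\big((N\beta)^2\rho^2\big),\\
V_{\rm s}^2&=\frac14|\partial_x|\int\eta\,\Theta_{22}\rmd\bar z'+O\big((N\beta)^3\rho^4\big),
\end{align*}
where $O$ is meant in the sense of $\lesssim$. As $\beta\le N^{-10}$, all errors so far contribute $\lesssim N^{-6}\rho^4$ to $U$ and $W$.

Now $\Theta_{22}\rmd\bar z'=4\beta\delta\,\psi_\zeta^2\rmd\zeta'$ and $\eta=\ell(\zeta-\zeta')+\frac12cr^2(y^2-y'^2)$. Hence the main terms contribute $\delta u$ to $U$, and
\[
\delta\Big(\zeta\Lambda T_0-\Lambda T_1+\frac c{2N}\big(y^2\Lambda T_0-\Lambda(y^2T_0)+2yHT_0\big)\Big)
\]
to $W$. Here $\Lambda T_0=-u_y$. The last bracket equals $\frac1\pi\int T_0\rmd y$, as one sees by differentiating
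\[
H(y^2T_0)=y^2HT_0-\frac1\pi\int(y+y')T_0(y')\rmd y'.
\]

\textbf{Estimate of $V_1$.} Since $|V_1|\lesssim\beta^2$, the component $V_1^1$ contributes $O(\beta\rho)$ to $U$ and $W$. Moreover $V_1^2=K*\Theta_{22}+O(\beta^3)$, with a kernel $K$ of order $-2$. As $\nabla K$ has order $-1$,
\[
|K(x,\eta)-K(x,0)|\le C\log(1+|\eta/x|)\le C|\eta/x|^{1/2}.
\]
By \eqref{stress}, replacing $K(x-x',\eta)$ with $K(x-x',0)$ therefore changes $V_1^2$ by $O(\beta^{5/2}\rho)$, and $W$ by $O(N^{-5}\rho)$. This proves the pointwise bounds, with
\[
\cK T=\frac1N\int k_0(t,y-y')T(t,y')\rmd y',\qquad k_0(t,y)=\frac c{2\pi}+4K(ry,0).
\]

It remains to check the mapping property. We have $|\partial_\tau^i(y\partial_y)^jk_0|\lesssim\log(2+1/|y|)$, so $|\cK T|\lesssim N^m$ for $T\in\Sigma_0^m$. Derivatives are handled by
\[
\partial_y(k_0*T)=k_0*T_y,\qquad y\partial_y(k_0*T)=k_0*(yT_y)+(y\partial_yk_0+k_0)*T .
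\]
Thus $\cK T\in N^m\Sigma^0\subset\Sigma^m$.
\end{proof}

\section{Construction of the orientation field}
We now choose $\psi$ so that the wave equation holds to high order, and so that the resulting flow almost satisfies (A2) along a new ray. All elements of $\cW^m$ in this section have odd spectrum.

\subsection{The reduced equations}
Let $R(\psi)$ be the expression \eqref{R} for $v=\tilde B+V[\psi]$. Define
\[
q_\pm[\psi,\tilde\psi]=\delta\,(w\pm u)[\psi,\tilde\psi]\Big|_{\zeta=\mp y}.
\]
By Lemmas \ref{basic}(i) and \ref{thin}, $u\in\Sigma^0$ and $q_\pm\in N^{-1}\Sigma^0$.

In the variables $(y,\theta_\pm)$, the operator $\partial_y\partial_\zeta$ becomes $\pm\partial_\theta^2+\partial_y\partial_\theta$, and $w=w|_{\zeta=\mp y}-\theta u_y$. The coefficients of $E$ lie in $N\cC$, so the last term of \eqref{R} lies in $\beta^2\cW^0$. It follows from \eqref{expand} and \eqref{rules} that
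\begin{equation}\label{Rred}
R(\psi)=\sum_\pm\big(\cL+2q_\pm[\psi,\psi]\,\partial_\theta^2\big)\psi_\pm+R^e(\psi),\qquad R^e(\psi)\in N^{-1}\cW^{-1}.
\end{equation}
If $\psi$ changes by an element of $h\cW^0$, $h\le 1$, then $R^e$ changes by an element of $hN^{-1}\cW^{-1}$.

The term containing $q_\pm$ is as strong as the transport operator $L_\pm$, so we need its structure. Let
\[
T^\pm[\psi,\tilde\psi]=\int\partial_\theta\psi_\pm\,\partial_\theta\tilde\psi_\pm\rmd\theta .
\]
By \eqref{rules}, $T_0-T^+-T^-\in\cS$ and $T_1+y(T^+-T^-)\in\Sigma_0^0$. Inserting this in \eqref{uw}, we find:
\begin{equation}\label{structure}
\text{modulo $N^{-1}\Sigma^{-1}$, the functions $q_\pm$ are linear in $(T^+,T^-)$ and depend on nothing else.}
\end{equation}

Next we define the new ray, for $t\in I_1$. Let
\[
\zeta_*'+N\delta\zeta_*=-\frac N2,\qquad \zeta_*(-2\mu^{-1/2})=-\frac N{2\mu},\qquad \vartheta=-\delta\zeta_* .
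\]
By \eqref{delta} and comparison, $\zeta_*=-(1+o(1))N/(2\mu)$ and $\vartheta=\frac12+o(1)$. The functions $\vartheta^{\pm1}$ and $\zeta_*'/\zeta_*$ have all derivatives $\lesssim1$. The new ray is $(y,\zeta)=(0,\zeta_*)$. In the original variables it is $\Gamma^\sharp=(0,Z^\sharp)$, where
\[
Z^\sharp=Z+\ell\big(\zeta_*+\tfrac12Nt\big).
\]
From \eqref{UW} we have $\tilde v=(\beta U,\ \beta^2(W+cyU/N))$. Hence the strain along $\Gamma^\sharp$ is $S^\sharp=S+NU_y$, and the components of $\cD[\tilde B+V[\psi],Z^\sharp]$ are
\begin{align*}
&\cD_0=\beta U,\qquad \cD_1=\beta^2(W-\vartheta),\qquad \cD_2=\beta(NW_y+cU),\\
&\cD_3=N^2W_{yy}+cN(2U_y-W_\zeta)+c'+c^2-\tfrac32(S^\sharp)'-\tfrac94(S^\sharp)^2 .
\end{align*}
We normalize them by setting
\[
\cJ(\psi)=(\cJ_0,\dots,\cJ_3)=\Big(\frac{\cD_0}{\beta\delta},\ \frac{\cD_1}{\beta^2\vartheta},\ \frac{\cD_2}{N\beta\vartheta},\ \frac{\cD_3}{N^2\vartheta}\Big).
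\]
For functions on $I_1$, let $O(h)$ mean that all derivatives are $\lesssim h$. On the new ray we have $\rho\le2$, and differentiation along it is $\partial_\tau+(\zeta_*'/\zeta_*)Y$. So elements of $\cC$ restrict to $O(1)$. By \eqref{uw} and \eqref{expand},
\[
\partial_y^jW=\vartheta\,\partial_y^{j+1}u(t,0)+O(N^{-1}),\qquad U,\,U_y,\,W_\zeta=O(N^{-1})
\]
on the ray. Therefore
\begin{equation}\label{Jred}
\cJ(\psi)=\big(u,\ u_y-1,\ u_{yy},\ u_{yyy}\big)\big|_{y=0}+O(N^{-1}),\qquad u=u[\psi,\psi].
\end{equation}
If $\psi$ changes by an element of $h\cW^0$, $h\le1$, the error here changes by $O(h/N)$.

\subsection{The leading profile}
Given a profile $F_-$, the interference of a profile $G$ with $F_-$ is described by
\[
C[G](y)=\int G'(\zeta+y)F_-'(\zeta-y)\rmd\zeta,\qquad \omega_j(G)=-2\,\partial_y^jHC[G](0).
\]

\begin{lem}\label{profile}
There are real Schwartz functions $F_\pm,G_0,\dots,G_3$, depending only on $\lambda$, with Fourier support in $\{||\xi|-1|\le\lambda\}$, such that
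\[
\|F_+'\|_{L^2}=\|F_-'\|_{L^2},\qquad (\omega_j(F_+))_{j=0}^3=(0,1,0,0),\qquad \int G_i'F_+'=0,
\]
and $(\omega_j(G_i))_{i,j=0}^3$ is the identity matrix.
\end{lem}
\begin{proof}
Let $\hat F_-$ be a nonzero, real, even bump function with the required support. Then
\[
\omega_j(G)=\frac2\pi\operatorname{Re}\int_0^\infty i(2i\xi)^j\xi^2\hat F_-\hat G\rmd\xi .
\]
For odd $j$ this is a nonzero multiple of $\int_0^\infty\xi^{j+2}\hat F_-\operatorname{Re}\hat G\rmd\xi$. For even $j$ the same holds with $\operatorname{Im}\hat G$.

Take $\hat F_+=(p_0+p_1\xi^2)\hat F_-$ with real $p_0,p_1$. Then $\omega_0(F_+)=\omega_2(F_+)=0$. The two other conditions form a linear system for $(p_0,p_1)$. Up to row factors its matrix is the Gram matrix of $1,\xi^2$ for the measure $\xi^3\hat F_-^2\rmd\xi$ on $(0,\infty)$, so the system is solvable. Multiplying $F_+$ by a constant and dividing $F_-$ by the same constant, we make the norms equal.

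On $(0,\infty)$ the functions $\xi^3\hat F_-$, $\xi^5\hat F_-$, $\xi^2\hat F_+$ are linearly independent, and so are $\xi^2\hat F_-$, $\xi^4\hat F_-$. Hence the five functionals $\omega_0,\dots,\omega_3$ and $G\mapsto\int G'F_+'$ are independent. This gives the $G_i$.
\end{proof}

Let $\chi_1(t)=\chi(t/\mu)$, which equals $1$ on $I_0$. Set
\[
\psi_\pm^\flat=\chi_1(t\mp y/N)F_\pm(\theta_\pm),\qquad q_\pm^\flat=q_\pm[\psi^\flat,\psi^\flat].
\]
Then $L_\pm\psi_\pm^\flat=0$. By Lemma \ref{basic}(ii), solve $L_\pm\gamma_\pm=q_\pm^\flat$ with $\gamma_\pm(t,0)=0$, and define the shifts
\[
(\Xi_\pm A)(t,y,\theta)=A\big(t,y,\theta-\gamma_\pm(t,y)\big).
\]
They and their inverses preserve $\cW_\pm^m$. Omitting the signs, we get from \eqref{factor} that for $b\in\cW_\pm^0$
\begin{equation}\label{shift}
(\cL+2q^\flat\partial_\theta^2)\,\Xi b-\Xi\cL b=\Xi\big(\gamma_y^2b_{\theta\theta}-2\gamma_yb_{y\theta}-\gamma_{yy}b_\theta\big)\in N^{-1}\cW_\pm^{-1}.
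\end{equation}
Since $\gamma_\pm(t,0)=0$, we have $\gamma_\pm\in N^{-1}\Sigma^1$. Consequently
\begin{equation}\label{shiftS}
\Xi_\pm A-A\in N^{-1}\cS\qquad\text{for }A\in\cS .
\end{equation}

Our first approximation is $\psi^0=\Xi_+\psi_+^\flat+\Xi_-\psi_-^\flat$. The shifts do not change $T^\pm$. So \eqref{structure} gives
\begin{equation}\label{q0}
q_\pm[\psi^0,\psi^0]-q_\pm^\flat\in N^{-1}\Sigma^{-1}.
\end{equation}
Also $\cL\psi_\pm^\flat\in N^{-2}\cW_\pm^0$. The tension of $\psi^0$ satisfies
\[
T_0[\psi^0,\psi^0]-\|F_+'\|_{L^2}^2\big(\chi_1^2(t-y/N)+\chi_1^2(t+y/N)\big)-2C[F_+]\in N^{-1}\cS .
\]
The term containing $\chi_1$ is even in $y$, and its $y$ derivative lies in $N^{-1}\Sigma_0^0$. It therefore contributes $O(N^{-1})$ to \eqref{Jred}. From \eqref{Rred}, \eqref{Jred}, \eqref{shift}, \eqref{q0} and Lemma \ref{profile} we conclude that
\begin{equation}\label{start}
R(\psi^0)\in N^{-1}\cW^{-1},\qquad \cJ(\psi^0)=O(N^{-1}).
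\end{equation}

\subsection{Higher-order corrections}
\begin{lem}\label{correct}
For any fixed integer $J=J(M)\ge1$ there is $\psi\in\psi^0+N^{-1}\cW^0$ with
\[
R(\psi)\in N^{-J}\cW^{-1},\qquad \cJ(\psi)=O(N^{-J}).
\]
\end{lem}
\begin{proof}
We argue by induction, starting from \eqref{start}. Let $h\le N^{-1}$, and suppose that
\[
\psi\in\psi^0+N^{-1}\cW^0,\qquad R(\psi)=R_++R_-\in h\cW^{-1},\qquad \cJ(\psi)=O(h).
\]
We will find $b\in h\cW^0$ which improves both errors by a factor $N^{-1}$. For any such $b$, \eqref{Rred}, \eqref{Jred} and \eqref{q0} give
\begin{align*}
&R(\psi+b)-R(\psi)-\mathcal Mb\in hN^{-1}\cW^{-1},\\
&\cJ_j(\psi+b)=\cJ_j(\psi)+2\partial_y^ju[\psi^0,b](t,0)+O(h/N),
\end{align*}
where $\mathcal M=\mathcal M_1+\mathcal M_2$ and
\[
\mathcal M_1b=\sum_\pm(\cL+2q_\pm^\flat\partial_\theta^2)b_\pm,\qquad
\mathcal M_2b=4\sum_\pm q_\pm[\psi^0,b]\,\partial_\theta^2\psi_\pm^0 .
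\]
Indeed, the omitted cubic terms contain $\psi-\psi^0$ or a second factor $b$, so they lie in $hN^{-2}\cW^0\subset hN^{-1}\cW^{-1}$. We take $b=b^1+b^2+b^3$, and write $\equiv$ for equality modulo $hN^{-1}\cW^{-1}$.

\textbf{Choice of $b^1$.} Apply Lemma \ref{inverse} to $-\Xi_\pm^{-1}R_\pm$, and let $b_\pm^1$ be $\Xi_\pm$ applied to the resulting functions. By \eqref{shift} and \eqref{shiftS},
\[
\mathcal M_1b^1\equiv-R(\psi)+\Xi_+R_0-\Xi_-R_0\equiv-R(\psi).
\]

\textbf{Choice of $b^2$.} The term $\mathcal M_2b^1$ is removed by a further small shift. By Lemma \ref{basic}(ii), solve $L_\pm\tilde\gamma_\pm=-2q_\pm[\psi^0,b^1]$, with $\tilde\gamma_\pm\in h\Sigma^0$ and $\partial_y\tilde\gamma_\pm\in hN^{-1}\Sigma^0$. Put
\[
b_\pm^2=\tilde\gamma_\pm\partial_\theta\psi_\pm^0=\Xi_\pm(\tilde\gamma_\pm\partial_\theta\psi_\pm^\flat).
\]
By \eqref{factor} and \eqref{shift}, $\mathcal M_1b^2\equiv-\mathcal M_2b^1$. Moreover,
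\[
T^\pm[\psi^0,b^2]=\tilde\gamma_\pm\int\partial_\theta\psi_\pm^0\,\partial_\theta^2\psi_\pm^0\rmd\theta=0 .
\]
Hence $\mathcal M_2b^2\equiv0$ by \eqref{structure}.

\textbf{Choice of $b^3$.} For $j=0,\dots,3$, let $a_j(t)$ be a compactly supported extension of
\[
-\cJ_j(\psi)-2\partial_y^ju[\psi^0,b^1+b^2](t,0)=O(h).
\]
Put
\[
b_+^3=\Xi_+\sum_{j=0}^3a_j(t-y/N)G_j(\theta_+),\qquad b_-^3=0 .
\]
The sum is annihilated by $L_+$, so $\mathcal M_1b^3\equiv0$. By Lemma \ref{profile}, $T^\pm[\psi^0,b^3]=0$. This gives $\mathcal M_2b^3\equiv0$, and also
\[
T_0[\psi^0,b^3]-\sum_ja_j(t)C[G_j]\in hN^{-1}\cS .
\]
Using Lemma \ref{profile} once more, we get $2\partial_y^ju[\psi^0,b^3](t,0)=a_j+O(h/N)$.

Altogether $R(\psi+b)\equiv0$ and $\cJ(\psi+b)=O(h/N)$. Every operation used preserves odd spectrum, so the step can be repeated.
\end{proof}

\section{Completing the estimates}
In this section we prove Proposition \ref{step}. Let $\psi$ be given by Lemma \ref{correct}, and let $V,P,\Psi$ be the associated fields. The integers $D$ and $J$ will be large, depending only on $M$. Note that a quantity which is $\lesssim N^{-\iota_0}$ for a fixed $\iota_0>0$ is smaller than any fixed power of $1/\mu$ when $\mu$ is large.

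\subsection{Localization}
Let $\chi_0(t)=\chi(4N^{21}\ell(t))$. This function vanishes near the left end of $I_0$, equals $1$ on $I_1$, and has derivatives $\lesssim1$. Define $\cU^a=(V^a,P^a,\Phi^a)$ by
\begin{gather*}
V^a=\chi_0\nabla^\perp\big(\chi(4\mu|X|)\Psi\big),\qquad P^a=\chi_0\,\chi(4\mu|X|)P,\\
\Phi^a=\chi_0\,\alpha\sum_\pm\chi(\theta_\pm/\sqrt N)\,\chi(y/N^2)\,\psi_\pm ,
\end{gather*}
and extend it by zero to earlier times. By \eqref{box}, $|X|\lesssim N\beta\le N^{-9}$ on the support of $\Phi^a$. So $\cU^a$ is supported in $\cT$. Put $\cU^\sharp=(v^\sharp,p^\sharp,\phi^\sharp)=\cU+\cU^a$.

\begin{lem}\label{local}
If $D$ and $J$ are large, then
\begin{gather}
\|\cN(\cU^\sharp)-\cN(\cU)\|_{C^M}\lesssim N^{-1},\qquad
\|\cU^a\|_{\cX}\lesssim N^{-1}+N^{-21(3/2-s)},\label{loc1}\\
\|\cD[v^\sharp,Z^\sharp]\|_{C^{M+2}(I_1)}\lesssim\ell_*^{3(M+3)},\qquad
\|(v^\sharp,\phi^\sharp)\|_{C^j}\lesssim\ell_*^{-j}\quad(j\ge0).\label{loc2}
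\end{gather}
For $t\in I_1$ we have $\partial_x(v^\sharp)^1=(1+o(1))\mu$ at $\Gamma^\sharp(t)$, and $\phi^\sharp$ vanishes in the ball of radius $\ell_*$ about $\Gamma^\sharp(t)$. Each of $|\nabla v^\sharp(t)|$ and $|\nabla\phi^\sharp(t)|$ exceeds $3\mu/4$ somewhere outside this ball.
\end{lem}
\begin{proof}
Each space-time derivative costs a factor $\ell^{-1}\le N^a$. This gives the second bound in \eqref{loc2}. By rapid decay, the spatial cutoffs change $V$, $P$ and $\alpha\psi$ by $O(N^{-k})$ in every $C^j$, for every $k$. So they may be ignored in the error estimates.

\textbf{Estimate of the force.} By (A3), the old director does not interact with $\cU^a$.

Where $\chi_0\ne1$, we have $\ell\ge N^{-21}/4$, and so $\alpha^2+N\delta\lesssim N^{21-a}$ by \eqref{delta}. By \eqref{Vbound}, the $C^{M+2}$ norm of $\cU^a$ in this region is
\[
\lesssim N^{21(M+5)-a/2}\le N^{-1}.
\]
Thus switching on the new layer costs an acceptable force.

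Where $\chi_0=1$, first replace $B$ by $\tilde B$. The change in the first component of $\cN$ is then $\cF-\Delta V+\nabla P$, which is bounded by \eqref{Vres}. By Lemmas \ref{wave} and \ref{correct}, the change in the second component is $\lesssim\ell_*^{-M-1}N^{1-J}$ in $C^M$.

To undo the replacement, note that in $\cT$ the space-time derivatives of order $j\le D$ of $B-\tilde B$ are $\lesssim|X|^{D+1-j}$. They always multiply derivatives of $V$ or $\alpha\psi$, which carry a factor $\jb{\kappa X}^{-k}$. The resulting error is $\lesssim\ell_*^{-M-2}\kappa^{M-D}$. For large $D$ and $J$ we obtain the first bound in \eqref{loc1}. Since $|X|\lesssim\beta^2$ on $\Gamma^\sharp$, the same Taylor estimate and $\cJ(\psi)=O(N^{-J})$ give the first bound in \eqref{loc2}.

\textbf{Estimate of the low norms.} The Jacobian of $(y,\zeta)\mapsto X$ is $r\ell$. Hence
\[
\|\Phi^a(t)\|_{L^2}^2\lesssim\alpha^2r\ell N=4N\delta\,\ell^3\lesssim\ell^3 .
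\]
In the same way, derivatives of order $j$ are $\lesssim\ell^{3/2-j}$ in $L^2$. By interpolation,
\[
\|\Phi^a(t)\|_{H^s}+\|\partial_t\Phi^a(t)\|_{H^{s-1}}\lesssim\ell^{3/2-s}.
\]
Lemma \ref{velocity} bounds $V^a$ in $H^1\cap L^\infty$. This completes \eqref{loc1}.

\textbf{Behavior on $I_1$.} In the ball of radius $\ell_*$ about $\Gamma^\sharp(t)$ we have $|y|\le1$ and $|\zeta-\zeta_*|\le2$. There $|\theta_\pm|>2\sqrt N$, so $\phi^\sharp=0$.

By \eqref{Jred}, $u_y(t,0)=1+o(1)$. So \eqref{expand} and \eqref{delta} give
\[
\partial_x(v^\sharp)^1=S+N\delta\,u_y(t,0)+o(1)=(1+o(1))\mu ,
\]
both at $\Gamma^\sharp(t)$ and at the point $y=\zeta=0$. Finally, fix $\theta_0$ with $F_+'(\theta_0)\ne0$. At the point $y=N^{1/4}$, $\theta_+=\theta_0$ we have
\[
\partial_z\phi^\sharp=\frac\alpha\ell\big(F_+'(\theta_0)+o(1)\big),\qquad \frac\alpha\ell=\Big(\frac{4N\delta}\beta\Big)^{1/2}\ge N^5 .
\]
The last two points lie outside the ball.
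\end{proof}

\subsection{Smoothing and the next stage}
It remains to restore (A1) and to make $\cD$ vanish exactly. Let $\varepsilon=\mu_+^{-1/10}$. Then $\varepsilon\lesssim\ell_*^k$ for every $k$.

Mollify $v^\sharp,\phi^\sharp$ in space-time and $Z^\sharp$ in time, at scale $\varepsilon$, with fixed compactly supported kernels which use only past times. Call the results $v_\varepsilon$, $\phi_+$ and $Z_+$. By \eqref{loc2}, and since all derivatives of $Z^\sharp$ are $\lesssim1$, the changes are $\lesssim\ell_*^k$ in every $C^j$, for every $k$. Hence $\cD=\cD[v_\varepsilon,Z_+]$ still obeys the bound in \eqref{loc2} on $[-\frac32\mu^{-1/2},0]$.

Put $\Gamma_+=(0,Z_+)$. Let $\Psi_*$ be the stream function, vanishing on $\Gamma_+$, of the divergence free field
\[
\big(\cD_0,\ \cD_1+\cD_2x+\tfrac12\cD_3x^2\big).
\]
Set $p_+=p^\sharp$ and
\[
v_+=v_\varepsilon-\chi(2\mu^{1/2}t+1)\,\nabla^\perp\big(\chi(4\mu|(x,z)-\Gamma_+|)\Psi_*\big).
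\]
The correction does not change $\partial_xv^1$ on $\Gamma_+$. By \eqref{defect}, therefore, $\cD[v_+,Z_+]=0$ on $I_+$.

The difference $\cU^b=\cU_+-\cU^\sharp$ is $\lesssim\ell_*^{3(M+3)}$ in $C^{M+2}$. It is supported in a ball of radius $5\mu$, so it satisfies the same bound in $\cX$. Apart from $\nabla p$, the operator $\cN$ is a cubic polynomial in derivatives of $(v,\phi)$ of order at most two. Thus
\[
\|\cN(\cU_+)-\cN(\cU^\sharp)\|_{C^M}\lesssim\ell_*^{3(M+3)-2(M+2)}\le N^{-1}.
\]
We have $|Z_+-Z|\lesssim N^{-20}$, so $\cT_+\subset\cT$. Since $S>0$, the curve $\Gamma$ lies in the support of $\cU$, which gives the statement on supports. Together with Lemma \ref{local}, this proves (i), (ii) and (iii).

Finally we check that $(\cU_+,I_+,Z_+)$ is a stage of level $\mu_+$. Property (A3) follows from Lemma \ref{local}, because $\varepsilon$ and $1/\mu_+$ are smaller than any fixed power of $\ell_*$. The new strain is $S_+=(1+o(1))\mu$. Hence $\sigma<S_+\le\mu_+^{1/4}$ and
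\[
\int_{I_+}S_+\rmd t\ge\tfrac12\mu^{1/2}\ge\mu^{3/7}=(\log\mu_+)^3 ,
\]
which is (A2).

For (A1), note that $\mu$ and the sup norms of $v^\sharp,\phi^\sharp,Z^\sharp$ are at most $\varepsilon^{-1}$. So the derivatives of order $j$ of $v_\varepsilon,\phi_+,Z_+$ are at most $C_j\varepsilon^{-j-1}$. By the chain rule, those of $\cD$ are at most $C_j\varepsilon^{-3j-6}$, and those of $v_+$ are at most
\[
C_j\varepsilon^{-10(j+1)}=C_j\mu_+^{j+1}.
\]
These constants $C_j$ depend only on $\chi$ and the mollifiers, and we take $c_j\ge3C_j$. This completes the proof of Proposition \ref{step}, and hence of Theorem \ref{thm}. \qed

\end{document}
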